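# Finding Area-Universal and Minimum-Area Rectangular Duals Is NP-Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rectangular dual of a plane graph $G$ partitions a rectangle into smaller rectangles, one per vertex, whose contacts are the edges of $G$. Many questions about rectangular duals are easy once a regular edge labeling (REL) fixes which contacts are horizontal and which are vertical. We settle two long-standing questions in which the REL has to be chosen.

First, it is NP-complete to decide whether a graph has an *area-universal* rectangular dual, that is, one whose rectangles can be given arbitrary areas without changing the REL. This resolves the problem left open by Eppstein, Mumford, Speckmann, and Verbeek. Under the Exponential Time Hypothesis, the optimal running time is $2^{\Theta(\sqrt n)}$. Second, it is NP-hard to minimize the area or the perimeter of a rectangular dual with integer coordinates. This answers a question of Kant and He.

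## 1 Introduction

In a *contact representation* of a graph, the vertices are interior-disjoint geometric objects, and two objects touch exactly if their vertices are adjacent. Such a representation is usually computed in two steps: one selects a combinatorial description of the contacts, and then one computes coordinates. For rectangles, the second step is well understood. This paper is about the first.

**Rectangular duals.** A *properly triangulated planar (PTP) graph* is a simple plane graph with triangular inner faces, an outer 4-cycle $v_W,v_S,v_E,v_N$, and no separating triangle. We assume that it has an inner vertex. A *rectangular dual* is a contact representation by axis-aligned rectangles that tile a rectangle, with at most three of them meeting in any point. Every PTP graph has one [11].

The rectangles of the inner vertices tile a rectangle that we call the *box*. Those of $v_W,v_S,v_E,v_N$ form a frame along its left, bottom, right, and top side. Width, height, area, and perimeter refer to the box. Our results do not change if the frame is included.

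**Regular edge labelings.** Let $L_1$ be the set of inner edges whose contact is a horizontal segment, directed upwards. Let $L_2$ be the set of the other inner edges, directed to the right. The pair $(L_1,L_2)$ is the *regular edge labeling (REL)* of the rectangular dual [10].

Chaplick, Kindermann, Klawitter, Rutter, and Wolff [5] describe the rectangular duals with a given REL by difference constraints. They solve the partial and the simultaneous representation problem for given RELs in polynomial time; see also [4]. A graph can have exponentially many RELs, so these methods do not tell us how to find a good one.

**Area-universality.** A rectangular dual is *area-universal* if every assignment of positive areas to its rectangles is attained by a rectangular dual with the same REL. It can then serve as a cartogram for any data, or as a floorplan whose room sizes are decided later. Not every graph has such a dual [17]. Eppstein, Mumford, Speckmann, and Verbeek [7] proved that a rectangular dual is area-universal if and only if it is *one-sided*, that is, every maximal segment inside the box is a side of some rectangle.

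They also showed how to find a one-sided dual, if there is one, in $2^{O(K^2)}n^{O(1)}$ time. Here $K$ bounds the number of degree-4 vertices in the pieces obtained by splitting the graph along separating 4-cycles. They left open whether polynomial time suffices. A preprint of Wang [22] claims a polynomial-time algorithm, but Felsner, Nathenson, and Tóth [8] later list the problem as open. The latter authors give a quadratic-time algorithm for duals that are both one-sided and sliceable. Outerplanar graphs are studied in [19].

**Minimum area.** We call a rectangular dual *integral* if all its coordinates are integers. For a given REL, the algorithm of Kant and He [10] yields an integral dual of minimum area and perimeter. They asked for the minimum over all RELs, a question that is recalled in [5].

Area minimization is known to be NP-hard in several related models. These allow rotatable cells of prescribed dimensions (Stockmeyer [18]), gaps between the rectangles (Buchsbaum et al. [3]), or an individual lower bound on the length of each contact (Nöllenburg, Prutkin, and Rutter [16]). In the question of Kant and He, there are no gaps and the input is an unweighted graph.

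**Contribution and outline.** In Section 2 we identify a class of PTP graphs whose one-sided duals are described by orientations of quadrangulations. In Section 3 we show that a small gadget forces the direction of an edge in such an orientation. In Section 4 we use this to encode satisfiability, which gives our main result.

**Theorem 1.** *It is NP-complete to decide whether a PTP graph has an area-universal rectangular dual, even if all inner vertices have degree at most 16. For graphs with $n$ vertices, the problem can be solved in $2^{O(\sqrt n)}$ time, but not in $2^{o(\sqrt n)}$ time unless the Exponential Time Hypothesis (ETH) fails.*

In particular, the claim in [22] cannot hold unless P = NP. In Section 5 we treat the question of Kant and He.

**Theorem 2.** *Given a PTP graph $G$ and an integer $A$, it is NP-complete to decide whether $G$ has an integral rectangular dual of area at most $A$. The same holds for the perimeter.*

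## 2 Characterization

We first express one-sidedness as a local condition on angles. We then specialize this condition to graphs derived from quadrangulations.

Let $G$ be a PTP graph, and call its inner faces *triangles*. In a rectangular dual, each triangle corresponds to a point where three rectangles meet. The four triangles that contain an outer edge correspond to the corners of the box. An *angle assignment* $\varphi$ maps every other triangle to one of its vertices, such that the following holds.

- **(A1)** A triangle that contains an outer vertex is mapped to that vertex.
- **(A2)** Every inner vertex $v$ lies in exactly four triangles that are not mapped to $v$. We call them the *corners* of $v$.

The assignment is *one-sided* if it also satisfies the next condition.

- **(A3)** There is no edge $uv$ such that one of its two triangles is mapped to $u$ and the other to $v$.

Describing rectangular drawings by their angles is standard [14, 20], and (A3) is a local form of the criterion of Eppstein et al. [7].

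**Lemma 3.** *A PTP graph has a one-sided rectangular dual if and only if it has a one-sided angle assignment.*

*Proof.* Given a rectangular dual, map each triangle to the rectangle that has an angle of $180^\circ$ at the corresponding point. This is an angle assignment.

Every angle assignment arises in this way. To see this, we use Tamassia's theorem [20]: if the angles of a connected plane graph are assigned positive multiples of $90^\circ$ that sum to $360^\circ$ at every vertex and to the angle sum of a polygon in every face, then the graph has a planar drawing with axis-parallel straight edges and these angles.

Apply the theorem to the weak dual of $G$. Its vertices are the triangles, and its bounded faces are the inner vertices of $G$. In the face $v$, prescribe $90^\circ$ at the corners of $v$ and $180^\circ$ elsewhere. In the outer face, prescribe $270^\circ$ at the four unmapped triangles and $180^\circ$ elsewhere. The drawing, with a frame added, is a rectangular dual of $G$.

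It remains to interpret (A3). A maximal segment $s$ fails to be a side of a rectangle exactly if perpendicular segments end in its interior from both sides. This happens exactly if two consecutive junctions in the interior of $s$ have their perpendicular segments on opposite sides. The piece of $s$ between such junctions is the contact of two rectangles $u$ and $v$, where $u$ has the $180^\circ$ angle at one end and $v$ at the other. Thus $uv$ violates (A3). Conversely, the ends of a contact that violates (A3) are two such junctions. ∎

A *quadrangulation* is a simple plane graph in which every face is bounded by a 4-cycle. In a *marked quadrangulation* $Q$, some inner faces are *marked*, and two opposite vertices of each marked face are its *poles*. We require the following.

- **(Q1)** The marked faces are pairwise vertex-disjoint and contain no outer vertex.
- **(Q2)** The poles of a marked face have exactly two common neighbors.

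A *2-orientation* directs the inner edges of $Q$ so that inner vertices have outdegree 2 and outer vertices have outdegree 0. Such orientations are known to describe contacts of horizontal and vertical segments [9]. We call a 2-orientation *valid* if every marked face has a pole at which both edges of that face are outgoing.

Let $G(Q)$ arise from $Q$ as follows. In every marked face, join the poles by a *diagonal*. In every other inner face, insert a *center* adjacent to the four vertices of the face.

**Lemma 4.** *The graph $G(Q)$ is a PTP graph. It has a one-sided rectangular dual if and only if $Q$ has a valid 2-orientation.*

*Proof.* Since $Q$ is bipartite and the diagonals are disjoint, $G(Q)$ is simple, and a 3-cycle without a center contains exactly one diagonal. By (Q2), such a cycle bounds a face. Now consider a 3-cycle through the center of a face $f$. If its other two vertices were opposite in $f$, they would be the poles of a marked face. By (Q2), that face would have the same boundary as $f$, which is impossible for two inner faces. So this cycle also bounds a face, and $G(Q)$ is a PTP graph.

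A *side triangle* of an inner edge $e$ of $Q$ is a triangle formed by $e$ and a center. If $e$ lies on a marked face, it has one side triangle, denoted by $t_e$. Otherwise it has two.

Suppose that $\varphi$ is a one-sided angle assignment. Centers have degree 4, so no triangle is mapped to a center. Hence each side triangle of $e$ is mapped to an endpoint of $e$. If there are two side triangles, (A3) says that this endpoint is the same for both. Direct $e$ towards it. By (A1), outer vertices have outdegree 0. An edge that is not on a marked face gives two corners to its tail and none to its head.

Let $f=abcd$ be a marked face with poles $a$ and $c$, and let
$$T_f=\{abc,\ acd,\ t_{ab},\ t_{bc},\ t_{cd},\ t_{ad}\}.$$
By (Q1), the corners that a vertex of $f$ has outside $T_f$ come in pairs. By (A2), it therefore has an even number of corners in $T_f$. By (A3) for the edge $ac$, we may name the poles so that neither $abc$ nor $acd$ is mapped to $c$. There are two cases.

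- If $\varphi(abc)=b$, then (A3) gives $\varphi(t_{ab})=\varphi(t_{bc})=b$.
- If $\varphi(abc)=a$, then (A3) gives $\varphi(t_{ab})=a$. So $abc$ and $t_{ab}$ are corners of $b$. By parity, $t_{bc}$ is not, that is, $\varphi(t_{bc})=b$.

The same argument applies to $d$. We obtain
$$c\to b,\qquad c\to d,\qquad \varphi(abc)=\operatorname{head}(ab),\qquad \varphi(acd)=\operatorname{head}(ad). \tag{1}$$

Under (1), the vertex $c$ has four corners in $T_f$. Apart from these, $T_f$ gives exactly two corners to the tail of $ab$ and two to the tail of $ad$. Hence every inner vertex of $Q$ has twice as many corners as outgoing edges. By (A2) we have a 2-orientation, and by (1) it is valid.

Conversely, take a valid 2-orientation. Map every side triangle to the head of its edge. In each marked face, name the poles so that $c\to b$ and $c\to d$, and map $abc$ and $acd$ according to (1). Then (A1) holds. Condition (A2) is clear for centers and follows from the count above for the inner vertices of $Q$. For (A3), note that no triangle is mapped to a center, and no triangle at $ac$, $bc$, or $cd$ is mapped to $c$. At every remaining inner edge, both triangles are mapped to its head. Lemma 3 completes the proof. ∎

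## 3 Prescribing Edge Directions

Finding a 2-orientation is a flow problem, which typically has many solutions. We now use marked faces to remove this freedom wherever we do not want it.

**Lemma 5.** *Let $Q$ be a marked quadrangulation in which some inner edges, none of them on a marked face, have a prescribed direction. In linear time, we can construct a marked quadrangulation $Q'$ that has a valid 2-orientation if and only if $Q$ has one that respects the prescribed directions. The degrees of the vertices of $Q$ at most double, and new vertices have degree at most 5.*

*Proof.* We first pad $Q$. Into every unmarked inner face we insert a new 4-cycle, and we join it to the four vertices of the face by a matching. The four new vertices have total outdegree 8 and are incident to eight edges. So every 2-orientation directs the matching towards the old vertices. Conversely, these directions and a cyclic orientation of the new 4-cycle extend any 2-orientation of $Q$. Hence padding does not change the problem.

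Now let $u_0\to u_3$ be a prescribed edge. Removing it merges its two faces into a hexagon $u_0u_1u_2u_3u_4u_5$, where $u_1,u_2,u_4,u_5$ are distinct padding vertices. The hexagons of different edges have disjoint interiors. Inside the hexagon, insert a marked face $abcd$ with poles $a$ and $c$, together with the five *spokes*
$$u_0c,\quad u_1b,\quad u_2a,\quad u_4a,\quad u_5d;$$
see Fig. 1. Let $Q'$ be the result of doing this for all prescribed edges.

```
u5 ----- u0 ----- u1
| \      |      / |
|  d --- c --- b  |
|    \   *   /    |
u4 ----- a ----- u2
  \             /
   ----- u3 ----
```
*Fig. 1. The replacement for $u_0\to u_3$. The star indicates the marked face.*

All faces of $Q'$ are quadrangles, and (Q1) holds. The poles $a$ and $c$ have only $b$ and $d$ as common neighbors. No new vertex has two neighbors in $Q$, so (Q2) also holds for the old marked faces. A padding vertex lies on at most two hexagons, which gives the degree bounds.

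Consider a valid 2-orientation of $Q'$. The vertices $a,b,c,d$ have total outdegree 8 and are incident to nine edges. So exactly one spoke points towards $\{a,b,c,d\}$. If $a\to b$ and $a\to d$, then both spokes at $a$ point towards $a$, which is impossible. Validity thus gives $c\to b$ and $c\to d$. Therefore $u_0\to c$, and the other four spokes point towards the hexagon. The gadget thus contributes to the outdegrees of $u_0,\dots,u_5$ exactly as the edge $u_0\to u_3$ does. Replacing all gadgets by their edges gives the required orientation.

Conversely, an edge $u_0\to u_3$ can be replaced by
$$u_0\to c,\qquad c\to b,d,\qquad b\to a,u_1,\qquad d\to a,u_5,\qquad a\to u_2,u_4 .$$
This keeps the 2-orientation valid. ∎

## 4 Finding an Area-Universal Dual

We reduce from *Grid Embedded SAT*. An instance is a CNF formula with at most three literals per clause and at most three occurrences per variable. It comes with a subdivision of its variable–clause incidence graph that is a subgraph of the $s\times s$ grid. Deciding satisfiability is NP-hard and, under the ETH, impossible in $2^{o(s)}$ time. Both facts follow from the reduction of de Berg et al. [2, Sect. 3.1]; see also Lichtenstein [13].

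We pass through an intermediate problem. A *network* is a loopless plane multigraph whose vertices have degree 2 or 4. Some faces bounded by two edges are *locks*. The locks are pairwise vertex-disjoint, and their vertices have degree 4. Some edges that do not bound a lock have a prescribed direction.

An orientation is *balanced* if indegree equals outdegree at every vertex. A *solution* of a network is a balanced orientation that respects the prescribed directions and gives the two edges of each lock the same tail. In a *grid drawing* of a network, the vertices are grid points and the edges are internally disjoint grid paths. In addition, each lock is a unit square with its two vertices at opposite corners.

A lock is essentially a *synchronizer*, and planar orientation problems with synchronizers are known to be hard [1]. We give a direct reduction because we need to control the size of the drawing.

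**Lemma 6.** *Given an instance of Grid Embedded SAT, we can construct in polynomial time a network that has a solution if and only if the formula is satisfiable, together with a grid drawing of size $O(s)\times O(s)$.*

*Proof.* We use three building blocks.

*Links.* Let $e$ and $e'$ be edges on a common face. To *link* them, pull them together along a curve in this face and subdivide each of them twice. Identify the subdivision vertices in pairs, so that the two middle pieces bound a new lock. In a solution, both other edges at the tail of the lock are incoming, and both other edges at its head are outgoing. So we may still regard $e$ and $e'$ as single edges. The link imposes exactly one condition: they run side by side in the same direction.

*Wheels.* A *wheel* is a 4-cycle drawn as a circle. In a solution, it is a directed cycle. We call an arc of a circle *true* if it is directed clockwise, and *false* otherwise. Linking arcs of two circles that lie outside each other forces opposite values, as with two gears.

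*Selectors.* Take a circle with vertices $p_1,q_1,q_2,p_2$ at its lower left, upper left, upper right, and lower right. For $i=1,2$, add two edges $p_iq_i$ inside the circle, called *chords*. Link the two chords that bound the central face, so that both point up or both point down. The left and right arcs are the *inputs*, and the top arc is the *output*.

We claim that values of these three arcs extend to a solution of the selector if and only if the output equals at least one input. By reversing all edges, we may assume that the output is true. The top and bottom arcs form a cut, so the bottom arc is true as well. Balance then says that exactly one of the three edges $p_1q_1$ points down, and exactly one of the three edges $p_2q_2$ points up.

If the left input is false, it points down, so both left chords point up. If the right input is false, both right chords point down. The link forbids that both happen. If an input is true, then the two chords next to it have opposite directions, in either order. We can choose this order to satisfy the link. This proves the claim.

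Now replace every variable by a wheel, and replace the clauses as follows.

- A clause with one literal becomes a wheel that is prescribed to be true. This wheel serves as its input.
- A clause with two literals becomes a selector whose output is prescribed to be true.
- A clause with three literals becomes two selectors. An intermediate wheel is linked to the output of the first and to one input of the second, which makes these two equal. The output of the second is prescribed to be true.

By the claim, each clause gadget can be completed exactly if one of its free inputs is true.

Along each edge of the incidence graph, connect the variable to a free input of the clause by a chain of linked wheels. Use one intermediate wheel for a positive occurrence and two for a negative one. The input then carries the value of the literal. The resulting network is plane, and it has a solution exactly if the formula is satisfiable.

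For the drawing, scale the given grid by a large constant. Place all gadgets and links in squares of constant size around the vertices of the incidence graph. Only one wheel per incidence edge leaves these squares, and it follows that edge as two parallel paths.

There are finitely many possible contents of a square, and each can be drawn on a sufficiently fine grid. Namely, contract every lock to a vertex of degree 4, draw the resulting plane graph orthogonally, refine the grid, and expand each contracted vertex into a unit square. ∎

**Lemma 7.** *Given a network with a grid drawing of size $O(s)\times O(s)$, we can construct in polynomial time a marked quadrangulation that has a valid 2-orientation if and only if the network has a solution. It has $O(s^2)$ vertices, and its inner vertices have degree at most 8.*

*Proof.* Regard the drawing as a subgraph $F$ of the grid on $\{1,\dots,2m\}^2$ that avoids the boundary of the grid, where $m=O(s)$. Surround the grid by the cycle $v_W,v_S,v_E,v_N$. Direct every row and column, and extend it by one edge to an outer vertex, as follows.

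- Odd rows run right and end in $v_E$. Even rows run left and end in $v_W$.
- Odd columns run down and end in $v_S$. Even columns run up and end in $v_N$.

Along each side of the grid, every second vertex is joined to the outer vertex on that side. The face at the lower left corner is $v_S,(1,1),(1,2),v_W$, and the other corners are symmetric. So we obtain a quadrangulation $Q$. Each grid vertex has one outgoing edge in its row and one in its column, so we have a 2-orientation.

A unit square whose lower left corner $(i,j)$ has $i+j$ even is a directed cycle. These squares are edge-disjoint, so their union $R$ is oriented in a balanced way. The graph $R$ contains all grid edges that are not on the boundary, and hence it contains $F$.

All degrees in $R$ and in $F$ are even. So $R-E(F)$ has a balanced orientation, which we prescribe. On the inner edges outside $R$, we prescribe the original directions. An orientation of $F$ completes these directions to a 2-orientation if and only if it is balanced.

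We also transfer the prescribed directions of the network to $F$. Finally, we mark the unit square of every lock, with the two vertices of the lock as poles. Conditions (Q1) and (Q2) hold, and no prescribed edge lies on a marked face.

The other two corners of a marked square have degree 2 in $F$. In a balanced orientation, some pole thus has two outgoing edges on the square exactly if both edges of the lock have the same tail. Hence the solutions of the network correspond to the valid 2-orientations of $Q$ that respect the prescribed directions. Now apply Lemma 5. ∎

We can now prove our main result.

*Proof of Theorem 1.* By [7] and Lemma 3, a one-sided angle assignment is a certificate, so the problem is in NP.

Lemmas 6, 7, and 4 turn an instance of Grid Embedded SAT into a PTP graph with $n=O(s^2)$ vertices. This graph has an area-universal rectangular dual exactly if the formula is satisfiable. Passing from $Q$ to $G(Q)$ at most doubles the degrees, so inner vertices have degree at most 16. This proves NP-hardness and the lower bound.

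For the upper bound, take the weak dual of the input graph. Place each inner vertex in its face and join it to its triangles. The resulting graph is planar, so we can compute a nice tree decomposition of width $O(\sqrt n)$.

We apply dynamic programming. A state stores the image of each triangle in the bag, subject to (A1). For each inner vertex in the bag, it stores the number of its corners, from 0 to 4, among the triangles already forgotten. We check (A3) whenever two adjacent triangles share a bag. We check (A2) when a vertex is forgotten, since each of its triangles is then in the bag or already forgotten. There are $5^{O(\sqrt n)}$ states per bag, which gives the claimed running time. ∎

## 5 Finding a Minimum-Area Dual

Wagner [21] proved that the following problem is NP-complete: given a permutation $\pi$ of $\{1,\dots,m\}$ and an integer $r\le m$, can $\pi$ be partitioned into at most $r$ monotone subsequences? We reduce from this problem.

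The idea is to represent each element of $\pi$ by a subgraph that can be drawn either wide or tall, like a cell in Stockmeyer's problem [18]. We arrange these subgraphs as in the diagram of $\pi$ turned by $45^\circ$, a picture familiar from sequence pairs [15]. The main task is to rule out unintended RELs.

We use two standard facts.

- **(F1)** If a 4-cycle has vertices in its interior, then in every rectangular dual these vertices fill a rectangle. Its four sides lie on the four rectangles of the cycle, in cyclic order [7].
- **(F2)** Fix a REL. Take an integral flow from $v_S$ to $v_N$ in $L_1$ and one from $v_W$ to $v_E$ in $L_2$, both positive on all edges. Then some integral rectangular dual with this REL has the flow values as its contact lengths [6, Sect. 5.4].

**The skeleton.** Let $k=2m$. Divide $[0,k]^2$ into unit *cells*, where cell $(i,j)$ has upper right corner $(i,j)$. At each inner grid point, interrupt the horizontal grid line if the coordinate sum is even, and the vertical one if it is odd. Thicken the pieces of the inner grid lines into thin rectangles, called *bars*. At each inner grid point, one bar passes through and two bars end on it.

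Together with a frame, this is a rectangular dual, which we call the *skeleton*. Every cell has four neighbors, which are bars or outer vertices. We call them its left, right, lower, and upper *wall*.

A *horizontal track* is a sequence of $k$ cells, one per column, in which the right wall of each cell is the left wall of the next. From cell $(i,j)$, a track can always step to $(i+1,j)$. Within the grid, it can also step to $(i+1,j+1)$ if $i+j$ is even, and to $(i+1,j-1)$ if $i+j$ is odd.

Diagonal steps preserve the parity of $i+j$, and straight steps change it. Hence a horizontal track can lead from $(i,j)$ to $(i',j')$ whenever $i'-i>|j'-j|$. *Vertical tracks* are defined analogously, and they can lead from $(i,j)$ to $(i',j')$ whenever $j'-j>|i'-i|$.

For $t=1,\dots,m$, we call the cell
$$z_t=\bigl(t+\pi(t),\ t-\pi(t)+m\bigr)$$
*special*. For $t<t'$, let $\alpha=t'-t$ and $\beta=\pi(t')-\pi(t)$. Then $z_{t'}-z_t=(\alpha+\beta,\alpha-\beta)$. If $\beta>0$, then $\alpha+\beta>|\alpha-\beta|$. If $\beta<0$, then $\alpha-\beta>|\alpha+\beta|$. This shows the following.

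- **(T)** The special cells of an increasing subsequence lie on one horizontal track. Those of a decreasing subsequence lie on one vertical track.

**The blocks.** Let $e$ be the number of inner edges in the graph of the skeleton, and set
$$\lambda=e+1,\qquad D=r\lambda+e,\qquad M=2D^2+1.$$

A *block* starts as a row of $c$ unit squares, where $c=\lambda+1$ for a special cell and $c=1$ for any other cell. We surround this row by $D^2$ nested *rings*. Each ring consists of four rectangles of thickness 1 arranged as a pinwheel, so that each of them contains one outer corner of the ring.

We put a scaled block into every cell of the skeleton. Let $G$ be the graph of the resulting rectangular dual. It is a PTP graph of size polynomial in $m$.

**Lemma 8.** *In every integral rectangular dual of $G$, each block fills a rectangle whose sides lie on its four walls. Both side lengths are at least $M$, and for a special block one of them is at least $M+\lambda$. Conversely, a block has an integral drawing in every integral rectangle that satisfies these bounds, with its walls on the same sides as in the skeleton.*

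*Proof.* The rings and the walls form nested 4-cycles, to which we apply (F1). The rectangle inside the innermost ring has a side of length at least $c$, since all $c$ initial squares touch the same rectangle of that ring. Each ring adds at least 2 to both the width and the height. This gives the lower bounds.

The defining drawing of a block has size $(M+c-1)\times M$. Now use the opposite pinwheel for the outermost ring, keeping each of its rectangles in its corner, and rotate everything inside it by $90^\circ$ accordingly. This preserves all adjacencies and gives size $M\times(M+c-1)$. Larger sizes are obtained by stretching the last row and column of the drawing. ∎

**Lemma 9.** *If $\pi$ can be partitioned into at most $r$ monotone subsequences, then $G$ has an integral rectangular dual whose width $W$ and height $H$ satisfy $W+H\le 2kM+D$.*

*Proof.* We define flows in the REL of the skeleton. A vertical track, with the walls between its cells, is a directed path from $v_S$ to $v_N$ in $L_1$. Similarly, a horizontal track is a path from $v_W$ to $v_E$ in $L_2$.

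Send $M$ units along each row and each column of cells. For each subsequence, send $\lambda$ units along the track given by (T). For each inner edge, send one unit along some source–sink path through that edge. The two flows are positive, and their values sum to at most $2kM+r\lambda+e=2kM+D$.

In the dual given by (F2), every cell has width and height at least $M$. Every special cell has width or height at least $M+\lambda$. By Lemma 8, we can fill in the blocks. ∎

For the converse, we show that a small box leaves the blocks no room to change places.

**Lemma 10.** *Consider an integral rectangular dual of $G$ with $W,H\le kM+D$. Then the left, right, bottom, and top side of every block lie on its left, right, lower, and upper wall, respectively.*

*Proof.* Let the box be $[0,W]\times[0,H]$. Since $D<M$, both $W/(k+1)$ and $H/(k+1)$ are less than $M$. So every block contains in its interior one of the points
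$$\left(\frac{aW}{k+1},\frac{bH}{k+1}\right),\qquad 1\le a,b\le k.$$
There are $k^2$ blocks and $k^2$ points, so this is a bijection. We call $(a,b)$ the *slot* of the block.

The intervals $I_a=[aM,aM+D]$ for $0\le a\le k$ are pairwise disjoint. The $k$ blocks with the same $b$ are crossed by a horizontal line in the order of $a$, and each has width at least $M$. Hence the block in slot $(a,b)$ has its left side in $I_{a-1}$ and its right side in $I_a$. Likewise, its bottom side is in $I_{b-1}$ and its top side is in $I_b$.

It follows that every point of the box with both coordinates outside $I_0\cup\dots\cup I_k$ is interior to a block. So the $x$-range or the $y$-range of each bar lies within a single one of these intervals. A bar that contains a vertical side of a block has height at least $M>D$. Its $x$-range therefore lies within some $I_a$. Consequently, all sides of blocks on this bar are vertical and lie in $I_a$. The symmetric statement holds for horizontal sides.

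We show by induction on $i+j$ that the block of cell $(i,j)$ has slot $(i,j)$ and touches its walls as claimed. Its left wall is $v_W$ if $i=1$. Otherwise, by induction, this wall contains the right side of the block in slot $(i-1,j)$. In both cases, our block touches its left wall along a vertical side in $I_{i-1}$. Similarly, it touches its lower wall along a horizontal side in $I_{j-1}$.

Its slot thus belongs to $\{i-1,i\}\times\{j-1,j\}$. Three of these slots are already occupied or do not exist, so the slot is $(i,j)$. The two sides just considered are then its left and bottom side. By (F1), the opposite sides lie on the opposite walls. ∎

*Proof of Theorem 2.* Both problems are in NP, since the coordinates form a certificate.

In every integral rectangular dual of $G$ we have $W,H\ge kM$, because $k$ blocks have the wall $v_S$ and $k$ blocks have the wall $v_W$. Write $W=kM+\sigma$ and $H=kM+\tau$ with integers $\sigma,\tau\ge0$.

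Suppose that $\sigma+\tau\le D$, so that Lemma 10 applies. Let $X$ be the set of elements of $\pi$ whose block has width at least $M+\lambda$. Let $p$ be the length of a longest increasing subsequence within $X$. By (T), its cells lie on a horizontal track. By Lemma 10, the $k$ blocks of this track have disjoint $x$-ranges. Hence $\sigma\ge p\lambda$.

Group the elements of $X$ by the length of the longest increasing subsequence within $X$ that ends in them. This partitions $X$ into $p$ decreasing subsequences.

By Lemma 8, the blocks of the remaining elements have height at least $M+\lambda$. By the symmetric argument, these elements can be partitioned into $q$ increasing subsequences, where $\tau\ge q\lambda$. Thus $(p+q)\lambda\le D<(r+1)\lambda$, and so $p+q\le r$.

Together with Lemma 9, this shows that $(\pi,r)$ is a yes-instance if and only if some integral dual has $\sigma+\tau\le D$. This means that its perimeter is at most $4kM+2D$, which proves the statement about the perimeter.

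For the area, set $A=(kM)^2+kMD+D^2$, and note that
$$WH=(kM)^2+kM(\sigma+\tau)+\sigma\tau .$$
If $\sigma+\tau\le D$, then $WH\le A$. If $\sigma+\tau\ge D+1$, then $WH>A$ because $kM>D^2$. So the two bounds are equivalent.

If the frame is counted, a thinnest frame adds 2 to both dimensions, and we replace $kM$ by $kM+2$ in both thresholds. ∎

## 6 Concluding Remarks

For a given REL, testing area-universality and minimizing the area take linear time. We have shown that both tasks become NP-hard when the REL is free.

It remains open whether graphs with a sliceable rectangular dual can be recognized in polynomial time [8, 12]. The gadget in Lemma 5 relies on one-sidedness, and we do not know a counterpart for sliceability.

The reduction in Section 5 creates only a small relative gap. Can the minimum area be approximated within a constant factor? Finally, under the ETH, Theorem 1 excludes a running time of $2^{o(\sqrt K)}n^{O(1)}$ for the parameter $K$ of Eppstein et al. The optimal dependence on $K$ is still to be determined.
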